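# A quasi-polynomial numerical method for multiple stopping and storage control of Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller manages one real-valued stock, under convex costs and interval constraints, while observing a Markov process such as a piecewise deterministic Markov process (PDMP). Multiple stopping with any number of rights, storage valuation and inventory control with correlated demands are of this form. Using only a simulator of the process, we compute the value within $\epsilon$, and an $\epsilon$-optimal policy over $N$ dates, in $\exp(O(\log^5(N/\epsilon)))$ operations. This bound does not depend on the dimension of the process and requires no regularity of its transitions. The simulations for the value can be made before the costs are known. We prove that no scheme with this property has polynomial cost.

## 1. Introduction

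This paper gives a numerical method for multiple stopping, and more generally for the convex control of a scalar stock, when the driving process is high-dimensional and irregular and the horizon is long.

A PDMP follows a flow between random jumps [8]. De Saporta, Dufour and Gonzalez [9] approximate its optimal stopping problem by quantizing the chain of post-jump locations and inter-jump times, in the spirit of [1]. They obtain an error bound and an $\epsilon$-optimal stopping time from grids computed off-line. Quantization also applies to contracts with many exercise rights [2]. The analysis requires Lipschitz data, and the size of the grids grows exponentially with the dimension.

Nested simulation [5, 17] is insensitive to the dimension, but its cost is exponential in the number $N$ of dates. Multilevel estimators [20] improve the dependence on $\epsilon$, with bounds that still grow at least exponentially in $N$. For a single stopping time, Chen and Goldberg [7] obtain the bound $\exp(O(\epsilon^{-2}))N^{O(1/\epsilon)}$. Recursive gradient methods [6, 19] treat convex multistage problems efficiently when the error allowed is a fixed fraction of $N$. They use one level of nesting per gradient step, and the number of steps is a power of the inverse accuracy.

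For scalar convex dynamic programs with independent data, fully polynomial schemes are known [11]. For inventory control with arbitrarily correlated demands, there are policies within a factor 2 of the optimum [12]. As far as we know, every dimension-free bound for $\epsilon$-optimal multiple stopping with an unrestricted number of rights has been exponential in a power of $N$ or of $1/\epsilon$.

There are two difficulties. First, the cost of nested simulation is exponential in the depth of nesting. This rules out induction on the dates, induction on the number of rights, and slowly converging descent methods. Second, the costs have kinks at all scales, so that no single step size suits all dates and scenarios.

We overcome them by working on a dual problem, a convex minimization over real martingales. Every martingale is a superposition of moves that involve only two scenarios. An ascending auction among such pairs removes a fraction of order $1/\log(N/\epsilon)$ of the current error, using $O(\log^2(N/\epsilon))$ rounds of conditional expectations. Repeating it gives a total depth $O(\log^4(N/\epsilon))$.

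Several ingredients have classical counterparts. The superposition is the conformal decomposition of a flow [16], here on the scenario tree. Cancelling many cycles at once goes back to Weintraub [18]. The price updates are inspired by auctions [4] and parallel packing algorithms [13]. The conversion of an algorithm with few rounds into a recursive sampling procedure appears in [6, 7, 15, 19].

In addition, we show that for $\epsilon=1/N$ any scheme whose simulations are made off-line needs $\exp(c\log^2N)$ of them. The complexity of off-line schemes is therefore quasi-polynomial and not polynomial. Our constants are too large for practical use. We do not determine the best power of the logarithm, nor whether simulations guided by the costs can solve the general problem in polynomial time.

Section 2 contains the assumptions and Section 3 the main results. The scheme is built in Section 4 and its error is estimated in Section 5. Section 6 constructs the policy, and Section 7 gives examples. Two elementary lemmas and the lower bound are proved in the Appendix.

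## 2. Definitions and assumptions

For a real number $a$ and a sign $\sigma\in\{+,-\}$, set $a^\sigma=\max(\sigma a,0)$. All constants implied by $O(\cdot)$ are absolute.

### 2.1. The driving process

Let $N\ge2$. Let $(\Theta_n)_{0\le n\le N}$ be a Markov chain on a Borel space, with $\Theta_0$ deterministic and natural filtration $(\mathcal F_n)$. For a PDMP $\{X(t)\}$, one may take $\Theta_n=X(t_n)$ at given dates, or the chain embedded at the jumps. A non-Markov process is covered by including its past in the state.

**Assumption 2.1.** A simulator is available. Given $(n,\theta)$, it returns an independent sample of $\Theta_{n+1}$ given $\Theta_n=\theta$.

### 2.2. Costs and constraints

The data below are measurable functions of the trajectory of the chain.

**Assumption 2.2.** The costs $f_1,\dots,f_N$ and $h_0,\dots,h_N$ are convex $1$-Lipschitz functions on $\mathbb R$, bounded by $1$ in absolute value at $0$. The function $f_n$ depends only on $\Theta_0,\dots,\Theta_n$. The function $h_n$ may depend on the whole trajectory.

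**Assumption 2.3.** The sets $I_n\subset[-1,1]$ and $A_n\subset[-2,2]$ are nonempty compact intervals depending only on $\Theta_0,\dots,\Theta_n$. One has $I_0=\{x_0\}$, and $(x+A_n)\cap I_n\ne\varnothing$ for every $x\in I_{n-1}$.

Other bounds on the data reduce to these by scaling, which only changes $\epsilon$. An *operation* is a call to the simulator, an evaluation of the data, the draw of a uniform variable, an arithmetic operation or a comparison. The dimension affects only the unit cost of the first two.

## 3. Control and multiple stopping problems

A *policy* is an adapted sequence $x=(x_n)$ such that $x_n\in I_n$ and $x_n-x_{n-1}\in A_n$. Set
$$
J(x)=\mathbf E\Big[\sum_{n=1}^Nf_n(x_n-x_{n-1})+\sum_{n=0}^Nh_n(x_n)\Big],\qquad V=\inf_xJ(x).
$$
A *randomized policy* may also use random variables independent of the chain. By conditioning on them, its cost is at least $V$.

A scheme for computing $V$ is *off-line* if it has two stages. It first calls the simulator, from $\Theta_0$ or from states already generated, without reading the data. It then reads the data along the generated trajectories and returns an estimate.

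**Theorem 3.1.** *There is an absolute constant $C$ such that, under Assumptions 2.1–2.3, the following holds for $0<\epsilon,\beta\le1/2$.*

1. *A randomized policy $x$ with $J(x)\le V+\epsilon$ can be run along the observed trajectory in at most $\exp(C\log^5(N/\epsilon))$ operations.*
2. *An off-line scheme returns $\widehat V$ with $\mathbf P(|\widehat V-V|>\epsilon)\le\beta$ in at most $\exp(C\log^5(N/\epsilon))\log(1/\beta)$ operations. The shape of its simulation tree depends only on $N$, $\epsilon$ and $\beta$.*

In the multiple stopping problem, one is given adapted rewards $g_1,\dots,g_N\in[-1,1]$ and integers $0\le K_-\le K_+\le N$. One selects between $K_-$ and $K_+$ distinct dates, without anticipation, so as to maximize the expected sum of their rewards.

**Corollary 3.2.** *The conclusions of Theorem 3.1 hold for the multiple stopping problem, uniformly in $K_-$ and $K_+$, with error $\epsilon$ on the total reward.*

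*Proof.* Take $x_0=0$, $h_n=0$, $f_n(u)=-g_nu$ and, for $n\ge1$,
$$
A_n=[0,1/N],\qquad I_n=\big[(K_--N+n)^+/N,\ K_+/N\big].
$$
The assumptions hold. Any selection rule gives a policy, in which $Nx_n$ counts the dates selected so far.

Conversely, given a policy $x$ and an independent uniform variable $U\in[0,1)$, select date $n$ when $\lfloor Nx_n+U\rfloor>\lfloor Nx_{n-1}+U\rfloor$. This rule selects between $K_-$ and $K_+$ dates and has expected reward $-NJ(x)$ (compare [3]). It remains to apply Theorem 3.1 with accuracy $\epsilon/N$. $\square$

The next result is proved in Appendix B.

**Theorem 3.3.** *Let $r\ge1$ and $B\ge2$ be integers with $r(B+1)\le N$. Suppose that an off-line scheme estimates the value of every problem with $N$ dates and $K_-=K_+=1$, with error less than $4^{-r}/2$ and probability at least $2/3$. Then it makes at least $B^r/3$ simulator calls in the worst case.*

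For $\epsilon=1/N$ and $N$ large, the choice $r=\lfloor\log_4N\rfloor-1$, $B=\lfloor N/r\rfloor-1$ gives the lower bound $\exp(c\log^2N)$.

## 4. Approximation of the dual problem

Set
$$
T=N+1,\qquad \Lambda=T(3N+2),\qquad H=2\Lambda,\qquad \eta=1/\lceil 2T(\Lambda+2)/\epsilon\rceil .
$$
Let $q$ be an integer such that $R=2^q\ge4T$. It will be chosen of order $\log(N/\epsilon)$.

### 4.1. A problem on martingales

We replace the constraints by penalties:
$$
\bar f_n=f_n+(3N+1)\operatorname{dist}(\cdot,A_n),\qquad 
\bar h_n=h_n+(3N+1)\operatorname{dist}(\cdot,I_n).
$$
Let $\kappa$ be uniform on $\{0,\dots,N\}$. For $1\le i\le T$, let $\zeta_i=(\zeta_i^k)_{k\ge1}$ be a sequence of uniform variables, called *seeds*. All these variables are independent of each other and of the chain.

A *scenario* $\omega$ is a trajectory of $(\Theta_{i\wedge N},\kappa\wedge i,\zeta_i)_{1\le i\le T}$. Let $(\mathcal G_i)$ be its filtration, with $\mathcal G_0$ trivial. Given a scenario up to time $i$, we can simulate its continuation. In Sections 4 and 5, adapted processes and martingales refer to $(\mathcal G_i)$.

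Define
$$
\varphi_i(u)=\frac{\bar f_i(u)}{\mathbf P(\kappa\ge i)}\mathbf 1_{\{\kappa\ge i\}}+\Lambda|u|\mathbf 1_{\{\kappa<i\}}\quad(1\le i\le N),\qquad 
\varphi_T(u)=T\,\bar h_\kappa(-u). \tag{4.1}
$$
Thus the stock is frozen at date $\kappa$ and is emptied at time $T$. Each $\varphi_i$ is $\mathcal G_i$-measurable, convex and $\Lambda$-Lipschitz.

Let $\tilde\varphi_i$ be its piecewise linear interpolant on the grid $\eta\mathbb Z\cap[-2,2]$. Then $\varphi_i\le\tilde\varphi_i\le\varphi_i+\Lambda\eta$ on $[-2,2]$. Set
$$
C_i(z)=\max_{|u|\le2}\big\{zu-\tilde\varphi_i(u)-\eta u^2/2\big\}. \tag{4.2}
$$
The function $C_i$ is convex, and $C_i'(z)$ is the maximizer in (4.2). Hence $|C_i'|\le2$ and $C_i'$ is $\eta^{-1}$-Lipschitz. Each value of $C_i'$ can be computed exactly in $O(1/\eta)$ operations.

Let $\mathcal M$ be the set of martingales that are null at time $0$ and bounded by $H$. For an adapted process $Z$, set
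$$
\Phi(Z)=\mathbf E\sum_{i=1}^TC_i(Z_i),\qquad \Phi^*=\inf_{M\in\mathcal M}\Phi(M).
$$

### 4.2. Pairs of scenarios

For $0\le n<T$, let $\mathbf P_n$ be the law of two scenarios $(\omega^+,\omega^-)$ that coincide up to time $n$ and are then conditionally independent. A *pair* is a triple $(n,\omega^+,\omega^-)$. The set of pairs carries the measure $\nu=\sum_n\delta_n\otimes\mathbf P_n$, of mass $T$.

The *loads* of a $\nu$-integrable function $\xi\ge0$ are the two adapted processes
$$
L_i^\sigma(\xi)(\omega)=\sum_{n<i}\mathbf E_n\big[\xi(n,\omega^+,\omega^-)\,\big|\,\omega^\sigma=\omega\text{ up to time }i\big],
$$
where $\mathbf E_n$ is expectation under $\mathbf P_n$. The difference $\mathbf E[L^\sigma_{i+1}(\xi)\mid\mathcal G_i]-L_i^\sigma(\xi)$ is the $\mathbf P_i$-expectation of $\xi(i,\cdot,\cdot)$ given the common past. It does not depend on $\sigma$. Therefore
$$
L^+(\xi)-L^-(\xi)\ \text{ is a martingale null at }0. \tag{4.3}
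$$

A *price system* $\pi$ consists of two bounded adapted processes $(\pi_i^+)$ and $(\pi_i^-)$. Here, as for the loads, the sign is only an index. The *margin* of a pair is
$$
\mu_\pi(n,\omega^+,\omega^-)=-\sum_{i>n}\big(\pi_i^+(\omega^+)+\pi_i^-(\omega^-)\big).
$$
With the notation $\langle\pi,a\rangle=\mathbf E\sum_{i,\sigma}\pi_i^\sigma a_i^\sigma$, conditioning gives
$$
\langle\pi,L(\xi)\rangle=-\int\xi\,\mu_\pi\,d\nu. \tag{4.4}
$$
A pair is *active* if its margin is positive. Set
$$
a(\pi)=L(\mathbf 1_{\{\mu_\pi>0\}}),\qquad W(\pi)=\int(\mu_\pi)^+\,d\nu=-\langle\pi,a(\pi)\rangle. \tag{4.5}
$$
The loads $a_i^\sigma(\pi)$ lie in $[0,T]$ and are nonincreasing functions of the prices.

We estimate $a_i^\sigma(\pi)(\omega)$ as follows. For each $n<i$, draw $R^6$ independent pairs in which $\omega^\sigma$ continues $\omega$ from time $i$ and the other scenario continues $\omega$ from time $n$. Record the frequency of active pairs, and sum over $n$.

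The estimates are made in successive *rounds*. In round $k$, all draws made at time $i$, including the seeds of the new scenarios, are generated from $\zeta_i^k$. The prices in force in round $k$ will depend only on seeds of rounds less than $k$. The estimate is then $\mathcal G_i$-measurable, and its error in $L^1$ is at most $T/(2R^3)$. In an implementation, each continuation is simply drawn once and stored.

### 4.3. The auction

Let $Z$ be adapted and bounded by $H$. For $0\le z\le H-\sigma Z_i$, set
$$
c_i^\sigma(z)=C_i(Z_i+\sigma z)-C_i(Z_i),\qquad p_i^\sigma(z)=\sigma C_i'(Z_i+\sigma z).
$$
For $z>H-\sigma Z_i$, set $p_i^\sigma(z)=+\infty$. Each $p_i^\sigma$ is nondecreasing on $\mathbb R_+$. We omit $(i,\sigma)$ in formulas that hold for each index.

**Definition 4.1.** Set $w_r=2^r/R$. The *auction at $Z$* starts from $\pi=p(0)$ and runs through phases $r=1,\dots,2q$. In phase $r$, put $\hat a_0=+\infty$ and do the following for $s=1,\dots,3q+1$.

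1. Estimate $a(\pi)$ in a new round. Let $\hat a_s$ be the minimum of this estimate and $\hat a_{s-1}$.
2. If $s\le3q$, increase $\pi$ by
$$
d_s=\min\big\{2^s/R^2,\ (p(w_r\hat a_s)-\pi)^+\big\}.
$$

The output of phase $r$ is $z_r=w_r\hat a_{3q+1}$. The output of the auction is
$$
Z_i'=Z_i+\frac1{4q}\sum_{r=1}^{2q}\sum_\sigma\sigma z_{r,i}^\sigma . \tag{4.6}
$$

**Definition 4.2.** Starting from $Z=0$, perform $16q^2$ successive auctions. The final output is denoted by $\widehat Z$.

## 5. Error estimation for the dual value

Throughout this section, $e=q^4T^2H^2/R$ and $\rho=128q^3T/R^2$. We call an adapted process $Z$ *nearly feasible* if $|Z|\le H$ and $\max_i\mathbf E|Z_i-M_i|\le\rho$ for some $M\in\mathcal M$.

**Theorem 5.1.** *All the iterates of Definition 4.2 are nearly feasible, and*
$$
\Phi(\widehat Z)\le\Phi^*+O(qe).
$$

We first study one auction. Its prices satisfy
$$
-2\le\pi\le5qR,\qquad\text{hence}\qquad \mu_\pi\le4T, \tag{5.1}
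$$
since each phase raises them by at most $2R$.

Within a phase, let $a_s$ be the true load estimated at step $s$. It is nonincreasing in $s$. Thus $|\hat a_s-a_s|$ is at most the largest of the first $s$ estimation errors, and
$$
\mathbf E|\hat a_s-a_s|\le\delta:=2qT/R^3. \tag{5.2}
$$
Let $W_r$ be the value of $W(\pi)$ at the end of phase $r$, let $W_0$ be its initial value, and set
$$
\Sigma=\sum_{r=1}^{2q}w_rW_r .
$$
The first lemma says that the auction gains about $\Sigma/(4q)$.

**Lemma 5.2.** *One has $|Z'|\le H$ and $\Phi(Z')\le\Phi(Z)-\Sigma/(4q)+O(e)$.*

*Proof.* We claim that $p(z_r)\le\pi$ at the end of phase $r$. Fix $(i,\sigma)$ and a scenario. If $d_s<2^s/R^2$ for some $s$, then after that step $\pi\ge p(w_r\hat a_s)\ge p(z_r)$.

Otherwise $d_{3q}=R$, so that $\pi_i^\sigma\ge R-2$. Every pair sampled for the last estimate of $a_i^\sigma$ includes this price, and at most $2T-1$ other prices, each at least $-2$. Since $R\ge4T$, none of these pairs is active. Hence $z_r=0$ and $p(z_r)\le2\le\pi$. The claim follows.

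In particular $p(z_r)$ is finite, so $|Z_i+\sigma z^\sigma_{r,i}|\le H$. By convexity, $c(z_r)\le\pi z_r$. Using (4.5), (5.1) and (5.2), we get
$$
\mathbf E\sum_{i,\sigma}c_i^\sigma(z^\sigma_{r,i})\le w_r\langle\pi,\hat a_{3q+1}\rangle\le-w_rW_r+10qRT\delta\,w_r .
$$
By (4.6), $Z_i'$ is the average of the $4q$ points $Z_i+\sigma z_{r,i}^\sigma$. Both assertions now follow from convexity and $\sum_rw_r\le2R$. $\square$

It remains to bound the current error by a multiple of $\Sigma$. For a real number $v$, set
$$
S_i^\sigma(v)=\max_{0\le z\le H-\sigma Z_i}\{vz-c_i^\sigma(z)\}.
$$
Let $\bar\pi$ be the prices at the end of the auction, and let $Y\in\mathcal M$. Since
$$
\Phi(Y)-\Phi(Z)=\mathbf E\sum_{i,\sigma}c_i^\sigma\big((Y_i-Z_i)^\sigma\big),
$$
the error splits into two terms:
$$
\Phi(Z)-\Phi(Y)\le\Xi_1+\Xi_2, \tag{5.3}
$$
where
$$
\Xi_1=\mathbf E\sum_{i,\sigma}S_i^\sigma(\bar\pi_i^\sigma),\qquad 
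\Xi_2=-\mathbf E\sum_{i,\sigma}\bar\pi_i^\sigma\,(Y_i-Z_i)^\sigma .
$$

### 5.1. First term

Here we use the doubling of the price increments. Each increment is charged to the decrease of $W$ caused by the preceding one.

**Lemma 5.3.** *One has $\Xi_1\le4\sum_{r=1}^{2q-1}w_rW_r+O(e)$.*

*Proof.* Initially $S(\pi)=S(p(0))=0$. If $v\le v'\le p(b)$, the maximum defining $S(v')$ is attained at some $z\le b$. Consequently $S(v')-S(v)\le b(v'-v)$. Whenever $d_s>0$, the new price is at most $p(w_r\hat a_s)$. Phase $r$ therefore increases $\mathbf E\sum S(\pi)$ by at most
$$
w_r\sum_{s=1}^{3q}\langle d_s,\hat a_s\rangle\le w_r\sum_{s=1}^{3q}\langle d_s,a_s\rangle+4RT\delta\,w_r . \tag{5.4}
$$

Next, $d_s\le2d_{s-1}$ for $s\ge2$. This is clear if $d_{s-1}=2^{s-1}/R^2$. If not, the price after step $s-1$ is at least $p(w_r\hat a_{s-1})\ge p(w_r\hat a_s)$, and $d_s=0$.

By (4.4), $\langle d_{s-1},a_s\rangle$ is the margin lost at step $s-1$, integrated over the pairs that remain active after that step. It is thus at most the decrease of $W$ at step $s-1$. These decreases add up to at most $W_{r-1}$. Since $\langle d_1,a_1\rangle\le4T^2/R^2$, we obtain
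$$
\sum_{s=1}^{3q}\langle d_s,a_s\rangle\le2W_{r-1}+4T^2/R^2 .
$$
Insert this in (5.4) and sum over $r$. The result follows from $w_r=2w_{r-1}$, $\sum_rw_r\le2R$ and $w_0W_0\le4T^2/R$. $\square$

### 5.2. Second term

The next lemma is where we use the fact that the stock is one-dimensional.

**Lemma 5.4.** *Let $\Delta$ be a martingale null at $0$ and bounded by $2H$. There is a function $\xi\ge0$ on pairs such that $L_i^\sigma(\xi)=(\Delta_i)^\sigma$ for all $i,\sigma$, and*
$$
\int\xi\,\mathbf 1_{\{\xi>R\}}\,d\nu\le4TH^2/R .
$$

*Proof.* The variable $b_n=\mathbf E[(\Delta_{n+1})^\sigma\mid\mathcal G_n]-(\Delta_n)^\sigma$ is nonnegative by Jensen's inequality. It does not depend on $\sigma$, since $\Delta$ is a martingale. Set
$$
\ell_j^\sigma=\frac{(\Delta_j)^\sigma}{\mathbf E[(\Delta_j)^\sigma\mid\mathcal G_{j-1}]},\qquad D_n^\sigma=\prod_{j=n+1}^T\ell_j^\sigma ,
$$
with $\ell_j^\sigma=1$ when the denominator vanishes. Define
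$$
\xi(n,\omega^+,\omega^-)=b_n\,D_n^+(\omega^+)\,D_n^-(\omega^-).
$$
Each $\ell_j^\sigma$ has conditional mean $1$, so $L_i^\sigma(\xi)=\sum_{n<i}b_n\ell_{n+1}^\sigma\cdots\ell_i^\sigma$. Hence
$$
L_{i+1}^\sigma(\xi)=\big(L_i^\sigma(\xi)+b_i\big)\ell_{i+1}^\sigma ,
$$
and the first assertion follows by induction.

At $i=T$ it gives $b_nD_n^\sigma\le2H$. Thus $\xi\le4H^2/b_n$, and $\xi>R$ forces $b_n<4H^2/R$. The conditional mean of $\xi(n,\cdot,\cdot)$ given the common past is $b_n$. The integral is therefore at most $\sum_n\mathbf E[b_n\mathbf 1_{\{b_n<4H^2/R\}}]\le 4TH^2/R$. $\square$

**Lemma 5.5.** *If $Z$ is nearly feasible, then $\Xi_2\le w_{2q}W_{2q}+O(e)$.*

*Proof.* Choose $M\in\mathcal M$ within $\rho$ of $Z$. By (5.1), replacing $Z$ by $M$ in $\Xi_2$ changes it by at most $5qRT\rho=O(e)$. Apply Lemma 5.4 to $\Delta=Y-M$. By (4.4) and (5.1),
$$
\Xi_2\le\int\xi\,\mu_{\bar\pi}\,d\nu+O(e)\le R\,W(\bar\pi)+16T^2H^2/R+O(e).
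$$
Finally, $R=w_{2q}$ and $W(\bar\pi)=W_{2q}$. $\square$

### 5.3. Proof of Theorem 5.1

By Lemma 5.2, every iterate is bounded by $H$. If the true loads replaced their estimates in (4.6), then $Z'-Z$ would be a martingale null at $0$, by (4.3). By (5.2), this replacement changes each $Z_i'$ by at most $R\delta$ in $L^1$. Every iterate is thus within $16q^2R\delta=\rho/4$ of a martingale null at $0$. Lemma A.1 shows that it is nearly feasible.

Combining (5.3) with Lemmas 5.3 and 5.5, and taking the infimum over $Y$, we get $\Phi(Z)-\Phi^*\le4\Sigma+O(e)$. Lemma 5.2 then yields
$$
\Phi(Z')-\Phi^*\le\Big(1-\frac1{16q}\Big)\big(\Phi(Z)-\Phi^*\big)+O(e).
$$
The initial error is at most $2TH$. After $16q^2$ auctions, the error is at most $2TH\exp(-q)+O(qe)=O(qe)$. $\square$

## 6. Numerical construction of an $\epsilon$-optimal policy

Set
$$
u_i=C_i'(\widehat Z_i),\qquad G=\sum_{i=1}^Tu_i .
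$$
Let $-y_0$ be the average of $R^6$ independent copies of $G$, simulated in advance. Along the observed trajectory, compute $u_1,\dots,u_N$ with $\kappa$ set equal to $N$, and put $y_n=y_{n-1}+u_n$. Starting from $x_0$, let $x_n$ be the point of $(x_{n-1}+A_n)\cap I_n$ closest to $y_n$. This defines a randomized policy $x$.

**Theorem 6.1.** *One has*
$$
J(x)\le V+\frac\epsilon2+O\Big(\frac{q^5T^2H^2}{\eta\sqrt R}\Big).
$$

*Proof.* We first express the cost through the functions $\varphi_i$. The sequence $y$ is independent of $\kappa$, and $u_i=y_i-y_{i-1}$ on $\{\kappa\ge i\}$. Consequently
$$
y_\kappa+u_T=y_0+G-\sum_{\kappa<i\le N}u_i .
$$
Since $T\b h_\kappa$ is $\Lambda$-Lipschitz,
$$
T\bar h_\kappa(y_\kappa)\le\varphi_T(u_T)+\Lambda\sum_{\kappa<i\le N}|u_i|+\Lambda|y_0+G| .
$$
Moreover $\mathbf E|y_0+\mathbf EG|\le2T/R^3$. Lemma A.2 and (4.1) now give
$$
J(x)\le\mathbf E\sum_{i=1}^T\varphi_i(u_i)+\Lambda\,\mathbf E|G-\mathbf EG|+2T\Lambda/R^3 . \tag{6.1}
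$$

Let $x'$ be any policy. Set $u_i'=(x_i'-x_{i-1}')\mathbf 1_{\{\kappa\ge i\}}$ for $i\le N$, and $u_T'=-x'_\kappa$. Then $|u_i'|\le2$, $\sum_iu_i'=-x_0$ and $\mathbf E\sum_i\varphi_i(u_i')=J(x')$. As $u_i$ is the maximizer in (4.2),
$$
\varphi_i(u_i)\le\varphi_i(u_i')+(\Lambda+2)\eta+\widehat Z_i(u_i-u_i').
$$
Let $M\in\mathcal M$ be within $\rho$ of $\widehat Z$. Then $\mathbf E\sum_iM_iu_i'=-x_0\mathbf EM_T=0$. Summing over $i$ and taking the infimum over $x'$, we obtain
$$
\mathbf E\sum_i\varphi_i(u_i)\le V+\frac\epsilon2+2T\rho+\mathbf E\sum_i\widehat Z_iu_i . \tag{6.2}
$$

We now use the near-optimality of $\widehat Z$. Let $Y\in\mathcal M$ and $t=R^{-1/2}$. Since $(1-t)M+tY\in\mathcal M$, and since $C_i'$ is bounded by $2$ and $\eta^{-1}$-Lipschitz,
$$
\Phi^*-2T\rho\le\Phi\big((1-t)\widehat Z+tY\big)\le\Phi(\widehat Z)+t\,\mathbf E\sum_iu_i(Y_i-\widehat Z_i)+\frac{2t^2TH^2}{\eta}.
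$$
By Theorem 5.1, it follows that
$$
\mathbf E\sum_iu_i(\widehat Z_i-Y_i)\le O\Big(\frac{q^5T^2H^2}{\eta\sqrt R}\Big). \tag{6.3}
$$
Let $\chi=\operatorname{sign}(G-\mathbf EG)$ and choose $Y_i=-\Lambda\,\mathbf E[\chi-\mathbf E\chi\mid\mathcal G_i]$. This martingale belongs to $\mathcal M$, and
$$
-\mathbf E\sum_iu_iY_i=-\mathbf E[GY_T]=\Lambda\,\mathbf E|G-\mathbf EG| .
$$
Adding (6.1), (6.2) and (6.3) gives the result. $\square$

*Proof of Theorem 3.1.* Take $q=\lceil C_0\log(N/\epsilon)\rceil$, with $C_0$ a sufficiently large absolute constant. Theorem 6.1 gives $J(x)\le V+\epsilon$.

The scheme has $16q^2\cdot2q\cdot(3q+1)=O(q^4)$ rounds. Let $Q_k$ bound the cost of computing, along one given scenario, all the quantities of the first $k$ rounds. Round $k+1$ draws at most $4T^2R^6$ continuations and computes the first $k$ rounds along each. Hence $Q_0=O(T/\eta)$ and
$$
Q_{k+1}\le O(T^2R^6)\,(Q_k+T/\eta).
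$$
The total cost, including that of $y_0$, is $\exp(O(q^5))$. A quantity at time $i$ requires the scenario only up to time $i$, so the policy can be run as the trajectory is observed. This proves the first assertion.

For the second, use the policy with accuracy $\epsilon/2$. Its realized cost is bounded by $5N+2$ in absolute value. By Hoeffding's inequality, it suffices to average this cost over $O(N^2\epsilon^{-2}\log(1/\beta))$ independent runs. The numbers and starting dates of all continuations are fixed in advance. They can therefore all be simulated before the data are read. $\square$

## 7. Examples

Let $\{X(t)\}$ be any PDMP that can be simulated.

**Swing contracts and storage.** With $\Theta_n=X(t_n)$, Corollary 3.2 applies to every bounded measurable reward and to any lower and upper limits on the number of exercises. The chain need not be Feller. For a storage facility, $I_n$ is the capacity range and $A_n$ contains the injection and withdrawal limits. The cost is $f_n(u)=\alpha_nu^+-\gamma_nu^-$, where $\alpha_n\ge\gamma_n$ are bounded buying and selling prices.

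**Inventory control.** Let $x_n$ be the cumulative quantity ordered, with bounded order sizes. Let $D_n$ be the cumulative demand up to the date at which order $n$ is delivered. The holding and backlog cost is $h_n(x)=\alpha(x-D_n)^++\gamma(D_n-x)^+$, with $\alpha,\gamma\ge0$. Assumption 2.2 allows $D_n$ to be unknown at date $n$. After scaling, Theorem 3.1 therefore covers any fixed lead time and arbitrarily correlated bounded demands, with linear ordering costs.

**Stopping in continuous time.** Consider the problem of [9], which is to maximize $\mathbf E[g(X(\tau))]$ over stopping times dominated by the $N$th jump time $T_N$. Suppose that $|g|$, the jump rate and the exit time are bounded by $C_g$, $C_\lambda$ and $C_{t^*}$. Suppose also that $g$ is Lipschitz in time along the flow, with constant $[g]_2$.

Allow stopping only at $T_N$ and at the times $T_k+j\Delta<T_{k+1}$, where $k<N$ and $j\ge0$ are integers. By Gugerli's recursion [10] and the time-Lipschitz estimate [9, Lemma A.2], this lowers the value by at most $N([g]_2+2C_gC_\lambda)\Delta$. There are at most $N(1+C_{t^*}/\Delta)+1$ such times, and the states at these times, together with $k$, form a Markov chain. Corollary 3.2 then gives the value and an $\epsilon$-optimal stopping time at quasi-polynomial cost. No continuity in space is needed for the reward, the jump rate, the exit time or the transition kernel.

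## Appendix A. Auxiliary results

**Lemma A.1.** *Let $Z$ be adapted and bounded by $H$. Suppose that $\max_i\mathbf E|Z_i-M_i|\le\theta$ for some martingale $M$ null at $0$. Then the same bound holds with $4\theta$ for some element of $\mathcal M$.*

*Proof.* One has $|\mathbf EZ_T|\le\theta$. The martingale $\mathbf E[Z_T\mid\mathcal G_i]-\mathbf EZ_T$ is null at $0$ and bounded by $H+\theta$. It is within $2\theta$ of $M_i$ in $L^1$, hence within $3\theta$ of $Z_i$. Multiplying it by $H/(H+\theta)$ changes it by at most $\theta$ and places it in $\mathcal M$. $\square$

**Lemma A.2.** *Let $(y_n)$ be a real sequence, and obtain $(x_n)$ from it by the projections of Section 6. On every trajectory,*
$$
\sum_{n=1}^Nf_n(x_n-x_{n-1})+\sum_{n=0}^Nh_n(x_n)\le\sum_{n=1}^N\bar f_n(y_n-y_{n-1})+\sum_{n=0}^N\bar h_n(y_n).
$$

*Proof.* Set
$$
v=\sum_{n=0}^N\operatorname{dist}(y_n,I_n)+\sum_{n=1}^N\operatorname{dist}(y_n-y_{n-1},A_n).
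$$
When two intervals meet, the distance from a point to their intersection is the larger of its distances to each. Therefore
$$
|x_n-y_n|\le|x_{n-1}-y_{n-1}|+\operatorname{dist}(y_n-y_{n-1},A_n)+\operatorname{dist}(y_n,I_n).
$$
Since $|x_0-y_0|=\operatorname{dist}(y_0,I_0)$, we get $|x_n-y_n|\le v$ for all $n$. The unpenalized costs of $x$ and $y$ thus differ by at most $(3N+1)v$, which is the penalty paid by $y$. $\square$

## Appendix B. Lower bound for off-line schemes

We say that a finite rooted tree *splits* a set of depths $t_1<\dots<t_r$ if some vertex at depth $t_1$ has two children whose subtrees both split $\{t_2,\dots,t_r\}$. Every tree splits the empty set. Depths are always measured from the original root. The following count adapts Pajor's proof of the Sauer–Shelah lemma [14].

**Lemma B.1.** *The number of sets split by a finite rooted tree is at most its number of leaves.*

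*Proof.* This is clear for a single vertex. Otherwise, let $\mathcal S_1,\dots,\mathcal S_k$ be the families of sets split by the subtrees of the children of the root. A set split by the tree either belongs to some $\mathcal S_j$, or is obtained by adding the depth of the root to a set lying in at least two of them. There are at most $\sum_j|\mathcal S_j|$ such sets, and induction concludes. $\square$

*Proof of Theorem 3.3.* Let $\Theta_n$ be a word of $n$ independent uniform letters from an alphabet of even size $L$. Choose $t_1,\dots,t_r$ independently, with $t_j$ uniform on $(j-1)(B+1)+\{1,\dots,B\}$. Then $t_1\ge1$, $t_{j+1}\ge t_j+2$ and $t_r<N$.

Give the empty word a label $b\in\{0,1\}$. Every other word inherits the label of its parent, with the following exceptions.

- At depth $t_j$, the children of a word labelled $0$ receive the label $*$. Among the children of a word labelled $1$, half receive $0$ and half receive $1$.
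- At depth $t_j+1$, half the children of a word labelled $*$ receive $0$ and half receive $1$.

All these halves are chosen uniformly and independently. They are part of the data and are fixed before the scheme runs.

Set $(\alpha_r,\beta_r)=(0,1)$ and, for $j=r,\dots,1$,
$$
\gamma_j=\frac{\alpha_j+\beta_j}2,\qquad \alpha_{j-1}=\gamma_j,\qquad \beta_{j-1}=\frac{\gamma_j+\beta_j}2 .
$$
The reward is the label at date $N$, the constant $\gamma_j$ at date $t_j$, and zero at all other dates.

By backward induction, the labels $0$ and $1$ have values $\alpha_j$ and $\beta_j$ at date $t_j+1$. The labels $0,*,1$ then have values $\gamma_j,\gamma_j,\beta_j$ at date $t_j$. The value of the problem is therefore $\alpha_0$ if $b=0$ and $\beta_0$ if $b=1$, and $\beta_0-\alpha_0=4^{-r}$. Hence the scheme identifies $b$ with probability at least $2/3$. The laws of its observations for $b=0$ and $b=1$ must be at total variation distance at least $1/3$.

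Suppose that the scheme makes at most $m\ge1$ calls. Its simulation tree has at most $m$ leaves and is independent of the dates $t_j$ and of the labels. By Lemma B.1, it splits $\{t_1,\dots,t_r\}$ with probability at most $m/B^r$. Up to an error $O(m^2/L)$ in total variation, we may assume that siblings in the tree carry distinct letters, and that the random halvings are independent fair coin tosses.

Fix the tree and the dates. The only rewards still random are the terminal labels. Consider a subtree rooted at depth $t_{j-1}+1$, where $t_0=-1$. We claim that if it does not split $\{t_j,\dots,t_r\}$, then the law of its terminal labels does not depend on the label of its root.

We argue by backward induction, the case $j=r+1$ being vacuous. A vertex at depth $t_j$ has at most one child whose subtree splits $\{t_{j+1},\dots,t_r\}$. By the induction hypothesis, the labels of its other children do not affect the law of the observations. The exceptional child has a uniform label in $\{0,1\}$, whichever label the root carries. Given the label of the root, distinct vertices at depth $t_j$ contribute independently. This proves the claim.

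Taking $j=1$, we conclude that $1/3\le m/B^r+O(m^2/L)$. Letting $L\to\infty$ completes the proof. $\square$
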